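\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Combinatorial Auctions with Budgets:\\ A Short Proof of Pareto-Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small\emph{``Simplify, simplify.''}

\hspace{3cm} --- Henry David Thoreau, Walden (1854)}
\end{quote}

\begin{quote}
{\small\emph{``So the last shall be first $\ldots$''}

\hspace{3cm} --- Matthew 20:16}
\end{quote}

\begin{abstract}
Fiat, Leonardi, Saia and Sankowski gave a truthful, polynomial time, Pareto-optimal auction
for bidders who each have a public budget, a public set of wanted items, and one private value
per wanted item. We give a short proof of their theorem, for the same auction and with no
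assumption on ties. The main step is that the buyer of an item stays in the auction at least
as long as everyone else who wants it. This follows by taking the last sale that violates the
claim and splicing two matchings. Pareto-optimality then follows by adding up one inequality
per bidder. The proof uses no alternating paths, no min-max theorem and no submodular
functions.
\end{abstract}

\section{Introduction}

An advertiser typically cares about only some of the slots on sale, and can spend only so
much. A truthful auction that respects budgets cannot in general maximize welfare, so one asks
for Pareto-optimality instead.

For identical items, Dobzinski, Lavi and Nisan~\cite{DLN} achieved this with a variant of
Ausubel's clinching auction~\cite{Ausubel}. They assume public budgets and show that the
assumption is needed. Fiat, Leonardi, Saia and Sankowski~\cite{FLSS} extended the auction to
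bidders who want different sets of items. Most of their analysis concerns Pareto-optimality,
which they characterize by the absence of certain alternating paths, called trading paths.

Later work moved to richer constraints. Colini-Baldeschi et al.~\cite{CLHS} treated keywords
with several slots. Goel, Mirrokni and Paes Leme~\cite{GMP1,GMP2} treated divisible goods
under polymatroid constraints, with tight sets in place of trading paths. Hirai and
Sato~\cite{HS} carried this approach over to indivisible goods, in a model that includes the
markets of~\cite{FLSS}. For bidders without budgets, Peis and Rieken~\cite{PR} simplified the
analysis of the ascending auction for a matroid base.

We return to the setting of~\cite{FLSS}:
\begin{itemize}
\item There are $n$ agents and $m$ items. Agent $a$ has a public budget $b_a\ge 0$, a public
set of items $S_a$, and a private value $v_a>0$ for each item of $S_a$. We say that $a$
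\emph{wants} the items of $S_a$. Every item is wanted by someone.
\item An \emph{allocation} $(M,P)$ assigns each item to at most one agent, who must want it,
and charges each agent $a$ a real amount $P_a\le b_a$. We write $M_a$ for the number of items
assigned to $a$.
\item Agent $a$ has utility $M_av_a-P_a$, and the auctioneer has utility $\sum_a P_a$.
\end{itemize}

An allocation is \emph{Pareto-optimal} if no allocation raises one of these $n+1$ utilities
without lowering another. The competing allocation may leave items unsold and may use negative
payments. An allocation is \emph{bidder rational} if every agent has nonnegative utility. It
makes \emph{no positive transfers} if all $P_a\ge0$, in which case the auctioneer's utility is
nonnegative too. An auction is \emph{incentive compatible} if no agent can gain by
misreporting her value, whatever the others report.

\section{Our Results}

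We give a new proof of the main result of~\cite{FLSS}: their deterministic auction is
Pareto-optimal, bidder rational and makes no positive transfers (Theorem~\ref{thm:main}), and
it is incentive compatible and runs in polynomial time (Theorem~\ref{thm:ic}). The only
outside fact used is that minimum cost flows can be computed in polynomial time, and this is
needed only for the running time.

The closest earlier arguments are those of~\cite{GMP2,HS}, and we take three ideas from them.
Our thresholds are a version of the \emph{dropping prices} of~\cite{GMP2}.
Lemma~\ref{lem:splice} is the matching form of the fact that the active agents form a tight
set~\cite{GMP2,HS}. Inequality~(\ref{eq:agent}) appears, with a single price common to all
agents, in the multi-unit warm-up of~\cite{GMP2}.

The simplification comes from two steps.
\begin{itemize}
\item \emph{Tightness is proved by one splice.} The proof in~\cite{FLSS} decomposes symmetric
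differences of matchings into paths and cycles, characterizes Pareto-optimality by trading
paths, and excludes two kinds of trading paths separately, one of them through a rerouting
lemma. The proof in~\cite{HS} uses a formula for the submodular function of the remaining
supply, a formula for the amounts clinched, and a list of invariants of that function. We need
only the rule by which items are sold.
\item \emph{Each round is examined at one moment only.} With indivisible items, an agent's
leftover budget can equal the price at which she drops out. This leads to subcases
in~\cite{FLSS}, and to the last part of the four-part tight sets lemma in~\cite{HS}. At the
moment we examine, the relevant inequality is automatically strict.
\end{itemize}

Section~\ref{sec:auction} describes the auction, Section~\ref{sec:po} proves
Pareto-optimality, and Section~\ref{sec:limits} discusses the limits of the argument.

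\section{The Auction via Completions}
\label{sec:auction}

We restate the auction of~\cite{FLSS}. Appendix~\ref{app:remarks} checks that this description
makes the same sales, at the same prices, as the original pseudocode.

The state consists of a price $p$, the set $U$ of unsold items, the remaining budgets $r_a$,
and a set of \emph{marked} agents. Initially $p=0$, nothing is sold, $r_a=b_a$, and nobody is
marked. With $k$ ranging over the nonnegative integers, let
\[
D_a=\begin{cases}\sup\{k: kp\le r_a\}&\text{if } p\le v_a,\\ 0&\text{otherwise,}\end{cases}
\qquad
D_a^+=\begin{cases}\sup\{k: k=0\text{ or }kp< r_a\}&\text{if } p< v_a,\\
0&\text{otherwise.}\end{cases}
\]
These are the numbers of items that $a$ would buy at price $p$ and just above it. They may be
infinite when $p=0$. The \emph{demand} $d_a$ is $D_a$ if $a$ is unmarked and $D_a^+$ if $a$ is
marked. Agent $a$ is \emph{active} if $d_a>0$.

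A \emph{completion} assigns every unsold item to an agent who wants it, giving each agent $a$
at most $d_a$ items. For a set $S$ of agents, let $\mu(S)$ be the least total number of items
that a completion gives to $S$. The auction, Algorithm~\ref{alg:auction}, sells to $S$ only
when every completion gives $S$ something.

\begin{algorithm}[ht]
\caption{The auction of Fiat, Leonardi, Saia and Sankowski}
\label{alg:auction}
\smallskip
\textsc{Sell}$(S)$: While $\mu(S)>0$, choose a completion $Y$ that gives $S$ exactly $\mu(S)$
items, and an item $t$ that $Y$ gives to some $a\in S$. Sell $t$ to $a$, that is, remove $t$
from $U$ and subtract $p$ from $r_a$.

\medskip
\textsc{Clinch}: While some agent $a$ has $\mu(\{a\})>0$, run \textsc{Sell}$(\{a\})$.

\medskip
Repeat the following \emph{round}:
\begin{enumerate}
\item Let $V=\{a: v_a=p\}$. Run \textsc{Sell}$(V)$, then mark the agents of $V$.
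\item Run \textsc{Clinch}.
\item While some agent is unmarked, mark one such agent and run \textsc{Clinch}.
\item If $p=\max_a v_a$, stop. Otherwise, in a single step, erase all marks and raise $p$ to
the smallest larger number of the form $v_a$ or $r_a/k$ with $1\le k\le |U|$.
\end{enumerate}
\end{algorithm}

The following facts hold however the free choices in the algorithm are made.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[(a)]
\item For each agent $a$, the sum of $d_a$ and the number of items $a$ has bought never
increases.
\item A completion always exists, and Step 4 does not change the set of completions.
\item There are at most $nm+n+1$ rounds, including one at each price $v_a$, and all items are
sold.
\end{enumerate}
\end{lemma}

\noindent The proof is a direct check, given in Appendix~\ref{app:basic}.

For the next theorem, fix a deterministic polynomial time rule for the free choices. The rule
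may see the public data, the state, the demands and the set $S$, but has no other access to
the bids.

\begin{theorem}\label{thm:ic}
Algorithm~\ref{alg:auction} is incentive compatible and runs in polynomial time.
\end{theorem}

\noindent The proof is in Appendix~\ref{app:ic}. It is not needed for Pareto-optimality.

\section{Pareto-Optimality of the Auction}
\label{sec:po}

\begin{theorem}\label{thm:main}
Every run of Algorithm~\ref{alg:auction} produces an allocation $(M^*,P^*)$ that is
Pareto-optimal, is bidder rational, and makes no positive transfers.
\end{theorem}

Section~\ref{sub:thresholds} shows that one number per agent suffices to certify
Pareto-optimality. Section~\ref{sub:nobad} reads these numbers off the run.

\subsection{Thresholds and Pareto-optimality}
\label{sub:thresholds}

\begin{definition}
Numbers $\theta_a\ge0$ are \emph{thresholds} for an allocation $(M,P)$ if
\begin{enumerate}[(T1)]
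\item for every agent $a$, either $\theta_a=v_a$ or $b_a-P_a<\theta_a<v_a$; and
\item whenever agent $j$ wants an item that $M$ assigns to agent $a$, we have
$\theta_j\le\theta_a$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:thresholds}
An allocation $(M,P)$ that assigns all items and has thresholds is Pareto-optimal.
\end{lemma}

\begin{proof}
Let $(M',P')$ be an allocation in which nobody is worse off. Put $x_a=M'_a-M_a$ and
$y_a=P'_a-P_a$, so that $y_a\le v_ax_a$ for all $a$ and $\sum_a y_a\ge0$. We claim that
\begin{equation}\label{eq:agent}
y_a\le\theta_ax_a,\quad\text{with strict inequality if $a$ is strictly better off.}
\end{equation}
If $x_a\le0$ or $\theta_a=v_a$, this follows from $v_ax_a\le\theta_ax_a$. Otherwise $x_a\ge1$,
and (T1) gives $y_a\le b_a-P_a<\theta_a\le\theta_ax_a$.

By (T2), $M$ gives every item to an agent of largest threshold among those who want it.
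Summing over the items, $\sum_a\theta_aM'_a\le\sum_a\theta_aM_a$. Therefore
\[
0\le\sum_a y_a\le\sum_a\theta_ax_a\le0 .
\]
So the auctioneer gains nothing, and (\ref{eq:agent}) is an equality for every $a$, which
means that no agent gains either.
\end{proof}

\subsection{No Bad Sales in $(M^*,P^*)$}
\label{sub:nobad}

The \emph{checkpoint} of a round is the moment at which Step 2 ends. At a checkpoint,
$\mu(\{a\})=0$ for every agent $a$. The marked agents are exactly those with $v_a=p$, so
\begin{equation}\label{eq:active}
a\text{ is active at a checkpoint}\iff v_a>p\ \text{ and }\ r_a\ge p .
\end{equation}

\begin{lemma}\label{lem:splice}
Let $A$ be the set of agents active at some checkpoint. Then $M^*$ assigns to $A$ every item
that is wanted by an agent of $A$.
\end{lemma}

\begin{proof}
Call a sale \emph{bad} if the buyer is outside $A$ and the item is wanted by an agent of $A$.
By Lemma~\ref{lem:basic}(a), agents outside $A$ buy nothing after the checkpoint, so all bad
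sales precede it. Suppose that there is a bad sale, and consider the last one. Say that it
sells item $t$, wanted by $j\in A$, to agent $a\notin A$, during \textsc{Sell}$(S)$ and using
the completion $Y$. The set $S$ is disjoint from $A$: either $S=\{a\}$, or $S$ is the set $V$
of this or an earlier round and (\ref{eq:active}) applies.

Let $Z$ be a completion at the checkpoint that gives $j$ nothing. Assign the items that were
unsold just before the sale of $t$ as follows:
\begin{enumerate}[(i)]
\item $t$ goes to $j$;
\item an item still unsold at the checkpoint goes where $Z$ sends it;
\item an item sold to an agent of $A$ after $t$ and before the checkpoint goes to its buyer;
\item an item sold to an agent outside $A$ after $t$ goes where $Y$ sends it.
\end{enumerate}
The items in (i)--(iii) all go to $A$. The sales in (iv) are not bad, so nobody in $A$ wants
those items, and $Y$ sends all of them outside $A$.

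Hence each agent outside $A$ receives a subset of what $Y$ gives her, and $a$ no longer
receives $t$. Each agent in $A$ receives her purchases between the sale of $t$ and the
checkpoint, together with at most as many further items as she demands at the checkpoint. (For
$j$ the only further item is $t$, and $j$ is active.) By Lemma~\ref{lem:basic}(a), this total
is at most her demand just before the sale of $t$.

We have thus built a completion, for the moment at which $Y$ was chosen, that gives $S$ fewer
items than $Y$ does. This contradicts the choice of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A buyer $a$ has $d_a\ge1$, so each sale is at a price $p$ with $0\le p\le\min\{v_a,r_a\}$.
Hence $0\le P^*_a\le\min\{M^*_av_a,\,b_a\}$. All items are sold by Lemma~\ref{lem:basic}(c),
so by Lemma~\ref{lem:thresholds} it remains to find thresholds.

Let $\theta_a$ be the price at the first checkpoint at which $a$ is not active. There is a
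round at price $v_a$, so by (\ref{eq:active}) $\theta_a$ exists and $\theta_a\le v_a$. If
$\theta_a<v_a$, then (\ref{eq:active}) gives $r_a<\theta_a$ at that checkpoint, and so
$b_a-P^*_a<\theta_a$. This is (T1).

Suppose that $j$ wants an item sold to $a$. At the checkpoint with price $\theta_a$, agent $a$
is not active, so by Lemma~\ref{lem:splice} neither is $j$. Thus $\theta_j\le\theta_a$, which
is (T2).
\end{proof}

\section{Mapping the Limits of the Argument}
\label{sec:limits}

\begin{itemize}
\item The inequality $b_a-P_a<\theta_a$ in (T1) has to be strict. Take one item wanted by two
agents, with $(v_1,b_1)=(1,2)$ and $(v_2,b_2)=(2,1)$. If agent 1 buys it at price 1, then
$\theta_1=\theta_2=1$ satisfies (T2) and the non-strict form of (T1). Yet selling to agent 2
at the same price is a Pareto improvement. This is why the checkpoint lies after Step 1 and
before Step 3.
\item The splice in Lemma~\ref{lem:splice} handles individual items. We do not reprove the
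theorems of~\cite{GMP1,GMP2,HS} for general polymatroids, whose auctions clinch quantities. In
return, the proof applies directly to an auction that commits to a particular item at every
sale.
\end{itemize}

\appendix

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Symbol & Meaning\\ \hline
$v_a$, $b_a$, $S_a$ & Value, initial budget and wanted items of agent $a$\\
$p$, $U$, $r_a$ & Current price, unsold items and remaining budget\\
$d_a$ & Demand: $D_a$ if $a$ is unmarked, $D_a^+$ if $a$ is marked\\
$V$ & Agents whose value equals the current price\\
$\mu(S)$ & Fewest items that a completion gives to $S$\\
$\theta_a$ & Price at the first checkpoint at which $a$ is not active\\ \hline
\end{tabular}
\caption{Summary of notation}
\end{table}

\section{Proof of Lemma~\ref{lem:basic}}
\label{app:basic}

\begin{proof}
(a) A sale at price $p>0$ lowers the buyer's demand by exactly one. At price $0$ her demand is
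infinite before and after. Marking replaces $D_a$ by $D_a^+\le D_a$. If Step 4 raises $p$ to
$p'$, it replaces $D_a^+(p)$ by $D_a(p')$. This is no larger, because $1\le k\le D_a(p')$
implies $kp<kp'\le r_a$ and $p<p'\le v_a$.

(b) Conversely, suppose that $1\le k\le|U|$ and $k\le D_a^+(p)$ in Step 4. Then $r_a/k$ and
$v_a$ exceed $p$, so both are at least $p'$, and $k\le D_a(p')$. Thus Step 4 preserves every
$\min\{d_a,|U|\}$, and hence the set of completions.

A completion exists at the start, since all demands are infinite and every item is wanted.
After $t$ is sold using $Y$, the rest of $Y$ is a completion. A set $S$ of agents is marked
only when $\mu(S)=0$, and a completion that gives $S$ nothing survives the marking.

(c) Prices rise and budgets fall. So once $r_a/k$ has been chosen as the new price, $r_a/k$
never exceeds the price again. Each of the at most $nm$ pairs $(a,k)$, and each of the $n$
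values, therefore supplies the new price at most once. Step 4 never skips a value. After
Step 1 of the last round all demands are zero and a completion exists, so $U$ is empty.
\end{proof}

\section{Proof of Theorem~\ref{thm:ic}}
\label{app:ic}

\begin{proof}
\emph{Running time.} A completion attaining $\mu(S)$ is an integral minimum cost flow. Each
unsold item sends one unit to an agent who wants it, agent $a$ has capacity
$\min\{d_a,|U|\}$, and a unit costs 1 if it goes to $S$ and 0 otherwise. There are $m$ sales,
at most $nm+n+1$ rounds, and $n$ markings per round, so polynomially many flows are computed.
For rational input, each round multiplies a common denominator of the price, values and
remaining budgets by at most $m$. All numbers therefore have polynomial length.

\emph{Incentive compatibility.} This is the usual argument for clinching
auctions~\cite{Ausubel,DLN}, with some care for ties. Fix the other bids. Compare the run in
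which agent $a$ reports her true value $v$ with the run in which she reports $v'>0$,
$v'\ne v$. The rounds at prices below $q=\min\{v,v'\}$ are identical. Every later purchase in
the truthful run gives her nonnegative utility. If $v'>v$, every later purchase in the
untruthful run gives her nonpositive utility, and we are done.

So let $q=v'<v$. In the untruthful run, her only later purchases are some $k$ items in
\textsc{Sell}$(V)$ at price $q$. Let $W=V\setminus\{a\}$. If $W$ is empty, then $k=0$, since
the previous round ended with $\mu(\{a\})=0$ and Step 4 preserves completions. Otherwise the
truthful run also has a round at price $q$, with the same initial state and demands, and it
begins with \textsc{Sell}$(W)$. Let $k'$ be the number of items she buys in that round up to
its checkpoint. It suffices to show that $k'\ge k$.

Let $w$ and $w'$ be the numbers of items sold to $W$ at price $q$ in the untruthful and the
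truthful run respectively, and let $\mu_0$ denote $\mu$ at the start of the round. Each sale
in \textsc{Sell}$(S)$ lowers $\mu(S)$, so
\[
k+w\le\mu_0(V),\qquad w'\le\mu_0(W).
\]
By Lemma~\ref{lem:basic}(a), the sales made so far in a round, together with any current
completion, form a completion for the start of the round. In the untruthful run, some
completion gives $V$ nothing at the end of Step 1. In the truthful run, some completion at the
checkpoint gives $a$ nothing, and it gives $W$ nothing because those agents have zero demand.
Hence
\[
w\ge\mu_0(W),\qquad k'+w'\ge\mu_0(V).
\]
Together these give $k'\ge\mu_0(V)-\mu_0(W)\ge k$.
\end{proof}

\section{Remarks on the Original Pseudocode}
\label{app:remarks}

In Algorithms 1--3 of the arXiv version of~\cite{FLSS}, the flag $H_a$ is false when $a$ is
marked. Since a completion always exists, an $S$-avoid matching is a completion attaining
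$\mu(S)$, and the test $B(\neg S)\ge m$ there says $\mu(S)=0$. We read the pseudocode as its
accompanying text does: \textsc{Sell}$(V)$ sells nothing if $V$ can be avoided, and a price
rise resets the flags of all agents who were active before it. The original inner loop sells
whenever some $\mu(\{a\})$ is positive and otherwise marks an agent, which is our Steps 2
and~3. Three differences remain, and none affects a sale.
\begin{enumerate}
\item The original caps all demands at $|U|$. This does not change the set of completions.
\item The original leaves agents of zero demand out of $V$ and does not mark them. No
completion gives such agents anything.
\item The original raises the price directly from $p$ to the first $p'$ at which some capped
$D_a^+$ changes, and it stops once all items are sold. This $p'$ has the form $v_a$ or $r_a/k$
with $k\le|U|$, so our clock stops there too, but we may hold extra rounds. At any price
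strictly between $p$ and $p'$, the capped $D_a$ and $D_a^+$ both equal the capped $D_a^+$ at
$p$. Throughout a round at such a price, then, the completions are unchanged, every
$\mu(\{a\})$ is zero, and the agents of $V$ have zero capped demand. So nothing is sold.
Rounds held after the last item is sold also sell nothing.
\end{enumerate}
Every run of the original auction is therefore a run of Algorithm~\ref{alg:auction} with idle
steps omitted, and Theorems~\ref{thm:ic} and~\ref{thm:main} apply to it.

\end{document}
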